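\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
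\newcommand{\cV}{\mathcal V}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf\large LOCAL LIMIT THEOREMS FROM A SPECTRAL GAP\\ USING STEIN'S METHOD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a spectral gap for the Glauber dynamics is enough for a local limit theorem. Let $W$ be an integer valued sum of bounded local functions of a Markov random field on any graph of bounded degree. Let $\s^2$ be its variance and $\tau$ the relaxation time of the dynamics. We approximate the point probabilities of $W$ by the normal density times an explicit periodic factor, with error $O(\s^{-1-c/\sqrt\tau})$. Thus the central limit theorem holds whenever $\tau=o(\log^2\s)$, and the local theorem then holds if and only if $W$ is asymptotically uniform modulo a fixed integer. The threshold $\log^2\s$ and the order of the exponent are both best possible. On graphs of subexponential growth, a gap and aperiodicity give the classical rate $\s^{-2}$. The results hold for vectors, and need neither summable correlations nor a zero-free region. We apply them to proper colourings, and to hard-core and Ising models beyond their uniqueness thresholds. The proof constructs a Stein coupling from the dynamics.
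\end{abstract}

\section{Introduction}

A sum of independent, uniformly bounded, integer valued random variables obeys the local limit theorem as soon as its variance diverges and there is no arithmetic obstruction; see \citet{Pro} and \citet[Chapter~VII]{Pet}. One would like an equally general statement for dependent variables, and especially for Gibbs measures, where local theorems underlie the equivalence of ensembles. \citet{DT} and \citet{McD} passed from a central to a local limit theorem by conditioning so as to expose independent summands. \citet{BRR} obtained nearly optimal error bounds for random variables that belong to an approximate Stein coupling. The coupling has to be supplied, however. For the Curie--Weiss model, theirs comes from one step of the Glauber dynamics, and it works because the expected change in the magnetization is almost linear in the magnetization. Spin systems on sparse graphs generally satisfy no such relation, and for them the central limit theorem is itself the main difficulty.

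Two routes are in common use. The first goes through summable correlations or mixing coefficients \citep{New,Bol}. Recent error bounds at high temperature are those of \citet{GP}, and of \citet{FXZ}, who combine a Poincar\'e inequality with estimates of two- and three-point functions. The second route, the main one on general graphs, uses a zero-free region for the partition function \citep{LPRS,MS}. It gave local limit theorems for the hard-core model in the uniqueness regime \citep{JPSS} and for proper colourings \citep{KPP}, and \citet{SS} have derived zero-freeness from coupling independence. Meanwhile, the Glauber dynamics is known to have a spectral gap in many cases where these properties are unknown or false. For example, for the free Ising model on the $b$-ary tree with $1/b<\tanh\beta<1/\sqrt b$, the gap is bounded below \citep{BKMP}, although the correlations with the root are not summable.

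In this paper we prove that the gap alone suffices, for every Markov random field on every graph of bounded degree and every bounded local statistic. The spin space is arbitrary and hard constraints are allowed. The gap is required only for the measure itself, and not under conditioning or changes of the external field. We also determine how small the gap may be, and the order of the best exponent in the rate of convergence. The bound on the degrees is essential to our argument, so mean field models are not covered.

\subsection{Markov random fields}

Let $\cG$ be a graph with finite or countable vertex set $V$ and degrees at most $\Delta$, where $\Delta\ge2$. Write $B(v,r)$ for the closed ball of radius $r$ around $v$, and $b(r):=\sup_v|B(v,r)|\le\Delta^{r+1}$. Let $X=(X_v)_{v\in V}$ have coordinates in standard Borel spaces, and put $\cF_S:=\s(X_v:v\in S)$. We call $X$ a \emph{Markov random field} if, for each finite $\Lambda\subset V$, $\cF_\Lambda$ and $\cF_{V\setminus\Lambda}$ are conditionally independent given the spins on the outer vertex boundary of $\Lambda$. This holds for every Gibbs measure whose interactions, soft or hard, are supported on cliques.

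Fix blocks $\Lambda_v\subset B(v,1)$. The main case is that of \emph{single site updates}, $\Lambda_v=\{v\}$. Let $X^v$ be obtained from $X$ by resampling the spins in $\Lambda_v$ given all the others, so that $(X,X^v)$ is exchangeable. With $\|\cdot\|$ the $L^2$ norm, define
\[
 E_vf:=\IE[f\,|\,\cF_{V\setminus\Lambda_v}],\qquad Q_vf:=f-E_vf,\qquad
 \cE(f):=\sum_v\|Q_vf\|^2=\frac12\sum_v\IE\{f(X^v)-f(X)\}^2 .
\]
A function is \emph{local} if it depends on finitely many spins. Our only mixing assumption is that, for some $\tau\ge1$,
\begin{equation}\label{P}
 \Var f\le\tau\,\cE(f)\qquad\text{for all bounded local $f$.}
\end{equation}
This says that the Glauber dynamics, with each block updated at rate one, has relaxation time at most $\tau$. If $|V|=n$, it says that the discrete time chain has spectral gap at least $1/(\tau n)$.

\subsection{Local statistics}

A \emph{local statistic} is a finite sum
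\[
 W=\sum_vw_v,\qquad w_v\in\IZ^d\ \text{ is $\cF_{B(v,1)}$-measurable},\qquad |w_v|\le M,
\]
where $M\ge1$. Replacing $\cG$ by one of its powers preserves the Markov property, so summands and blocks of any fixed range are included. We write $\mu$ and $\Sigma$ for the mean and covariance matrix of $W$, $\s^2$ for the least eigenvalue of $\Sigma$, and $\varphi_\Sigma$ for the density of $\mathrm N(0,\Sigma)$.

The \emph{jumps} of $W$ are $J_v:=W(X^v)-W(X)$, and their rates are
\[
 N_k:=\sum_v\IP(J_v=k),\qquad k\in\IZ^d\setminus\{0\}.
\]
We call $W$ \emph{$N$-aperiodic} if $\{k:N_k\ge N\}$ generates the group $\IZ^d$.

\subsection{Stein couplings}

Suppose that a centred random variable $U=U(X)$ can be written as $U=\sum_vG_v+R$, where $E_vG_v=0$. Then
\[
 \IE[Uf(U)]=\sum_v\IE\bigl[G_v\{f(U)-f(U(X^v))\}\bigr]+\IE[Rf(U)],
\]
which gives an approximate Stein coupling in the sense of \citet{CR}. The usual linearity condition is the special case in which $G_v$ is a fixed multiple of $Q_vU$. Solving the Poisson equation of the dynamics, an idea used by \citet{NS}, gives a decomposition with $R=0$, but each $G_v$ then depends on all the spins.

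We use instead a polynomial of degree $m$ in the systematic scan operator. Each $G_v$ then depends on only $e^{O(m)}$ spins, while \eqref{P} makes $R$ of relative size $e^{-cm/\sqrt\tau}$. A second use of \eqref{P}, in the spirit of \citet{Cha}, controls the variance term of Stein's method, provided that $m$ is a small multiple of $\log\s$. The contraction of the scan is the detectability lemma of \citet{AALV} and \citet{AAV}. Its combination with Chebyshev polynomials was used by \citet{GH} to bound correlation lengths in quantum spin systems. We apply Stein's method to characteristic functions, as in \citet{Tik}.

\section{Main results and applications}

Throughout, $X$ is a Markov random field satisfying \eqref{P}.

\subsection{A general bound}

\begin{theorem}\label{main}
There are a positive integer $\ell$ and constants $c,C>0$, depending only on $\Delta$, $M$ and $d$, with the following property. Let $W$ be a local statistic with $\sqrt\tau\le\log\s$, and define
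\[
 \nu(k):=\ell^d\,\IP(W\equiv k \bmod \ell)\,\varphi_\Sigma(k-\mu),\qquad k\in\IZ^d .
\]
Then
\begin{align}
 \sqrt{\det\Sigma}\ \sup_k|\IP(W=k)-\nu(k)|&\le C\s^{-c/\sqrt\tau},\label{loc}\\
 \sum_k|\IP(W=k)-\nu(k)|&\le C\s^{-c/\sqrt\tau}.\label{tv}
\end{align}
If $W$ is $N$-aperiodic, then also
\begin{equation}\label{aper}
 \sup_k|\ell^d\,\IP(W\equiv k\bmod\ell)-1|\le Ce^{-c\sqrt{N/\tau}} .
\end{equation}
\end{theorem}

The bounds do not involve $|V|$, and no lower bound on conditional probabilities is assumed. The periodic factor in $\nu$ cannot be omitted. For instance, the number of disagreeing edges in an Ising model on a finite $4$-regular graph is always even. Theorem~\ref{main} shows that obstructions of this kind are the only ones.

\begin{corollary}\label{iff}
Consider a sequence of fields and local statistics with $\Delta$, $M$ and $d$ fixed, $\s\to\infty$ and $\tau=o(\log^2\s)$. Then $\Sigma^{-1/2}(W-\mu)$ converges in distribution to the standard normal law. The local limit theorem
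\[
 \sqrt{\det\Sigma}\ \sup_k|\IP(W=k)-\varphi_\Sigma(k-\mu)|\to0
\]
holds if and only if $W\bmod\ell$ is asymptotically uniform on $(\IZ/\ell\IZ)^d$.
\end{corollary}

For the central limit theorem, integer values are not needed. When $d=1$, write $\dk(W):=\sup_x|\IP(W\le\mu+\s x)-\Phi(x)|$, where $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{real}
Let $d=1$, and allow the $w_v$ to take real values. If $\sqrt\tau\le\log\s$, then $\dk(W)\le C\s^{-c/\sqrt\tau}$, where $c,C>0$ depend only on $\Delta$ and $M$.
\end{theorem}

\begin{remark}
By \citet{CLV}, a totally connected spin system on a graph of bounded degree that is spectrally independent and has bounded marginals satisfies \eqref{P}, with $\tau$ independent of the size of the graph. Hence the conclusions above hold for all such systems.
\end{remark}

\subsection{Sharpness, and the classical rate}

The dependence on $\tau$ cannot be improved, except in the value of $c$.

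\begin{theorem}\label{sharp}
There are absolute constants $c,C,\tau_0>0$ such that the following holds for every positive integer $h$ and every $\tau$ with $\tau_0\le\tau\le h^2$. There is a Markov random field on the binary tree of depth $h$ satisfying \eqref{P} for single site updates, and a local statistic $W$ with $d=M=1$, such that $c2^h\le\s^2\le C2^h$ and
\[
 \dk(W)\ge c\,\s^{-C/\sqrt\tau}.
\]
\end{theorem}

Taking $\tau$ to be a fixed small multiple of $h^2$, we see that the central limit theorem can fail with $\tau\le\eps\log^2\s$, for any $\eps>0$. The same examples show that the exponents in \eqref{loc} and \eqref{tv} have the correct order. Indeed, the partial sums of $\nu$ are within $O(1/\s)$ of the normal distribution function, and \eqref{tv} is deduced from \eqref{loc} at the cost of a fixed power.

The slow rate in Theorem~\ref{sharp} is caused by the growth of the tree. When balls grow more slowly, a gap gives the same rate as independence.

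\begin{theorem}\label{opt}
There is a $\kappa>0$, depending only on $\Delta$, with the following property. Suppose that $b(r)\le Ke^{\kappa r/\sqrt\tau}$ for all $r$, and let $W$ be a $(\log\s)^3$-aperiodic local statistic with $\s\ge2$. Then
\[
 \sup_k|\IP(W=k)-\varphi_\Sigma(k-\mu)|\le\frac{C}{\s\sqrt{\det\Sigma}},
\]
where $C$ depends only on $\Delta$, $M$, $d$, $K$ and $\tau$.
\end{theorem}

The growth condition holds, whatever the value of $\tau$, for subgraphs of Euclidean lattices, and more generally whenever $b(r)=e^{o(r)}$. For $d=1$ the error is $O(\s^{-2})$, with no logarithmic factor, and this order is attained by binomial distributions. By \citet[Lemma~1.1]{BRR}, the normal density can then be replaced by translated Poisson probabilities.

\subsection{Proper colourings}

Let $X$ be a uniformly chosen proper $q$-colouring of a graph on $n$ vertices with degrees at most $\Delta$, where $q\ge\Delta+2$. Let $W_j$ be the number of vertices of colour $j$, and put $w:=q\Var(W_1)/(q-1)$.

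\begin{theorem}\label{col}
Suppose that \eqref{P} holds for single site updates. Then $w$ is of strict order $n$ and, uniformly over integers $n_1,\dots,n_q$ with sum $n$,
\[
 \IP(W_1=n_1,\dots,W_q=n_q)=\frac{\sqrt q}{(2\pi w)^{(q-1)/2}}\exp\Bigl\{-\frac1{2w}\sum_{j=1}^q\Bigl(n_j-\frac nq\Bigr)^2\Bigr\}+O\bigl(n^{-(q-1)/2-c}\bigr),
\]
where $c>0$ and the implied constants depend only on $q$, $\Delta$ and $\tau$.
\end{theorem}

\citet{KPP} proved a local limit theorem for the class sizes when $q\ge2\Delta$, and used it to sample \emph{equitable} colourings, those whose class sizes differ by at most one. \citet{Yang} has shown that, for each $\gamma>0$ and all sufficiently large $\Delta$, the discrete time Glauber dynamics has spectral gap at least $c_\gamma/n$ whenever $q\ge(1+1/e+\gamma)\Delta$. Theorem~\ref{col} therefore holds throughout that range. In particular, for fixed $q$ and $\Delta$ in the range and for large $n$, the equitable colourings form a proportion of strict order $n^{-(q-1)/2}$ of all proper colourings. They can thus be approximately sampled in polynomial time, by running the dynamics and rejecting.

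\subsection{Hard-core and Ising models}

For the number of occupied sites in a binary field, no arithmetic condition is needed.

\begin{theorem}\label{binary}
Let $V$ be finite, $X_v\in\{0,1\}$ and $W=\sum_vX_v$. If \eqref{P} holds for single site updates and $\sqrt\tau\le\log\s$, then
\[
 \sup_k\Bigl|\IP(W=k)-\frac1{\s\sqrt{2\pi}}e^{-(k-\mu)^2/(2\s^2)}\Bigr|\le C\s^{-1-c/\sqrt\tau},
\]
where $c,C>0$ depend only on $\Delta$.
\end{theorem}

In each of the following examples, with the parameters fixed, $\tau$ is bounded and $\s^2$ is of strict order $|V|$.

\begin{description}
\item[The hard-core model.] Let $\lambda_{\min}$ be the least adjacency eigenvalue of $\cG$, and suppose that the fugacity satisfies $\lambda(-\lambda_{\min}-1)\le1-\delta$ for some $\delta>0$. Then \eqref{P}, with $\tau=\tau(\lambda,\delta)$, is the Poincar\'e inequality behind the mixing time bound of \citet{CCCYZ}. With high probability, this covers random $\Delta$-regular graphs for $\lambda<1/(2\sqrt{\Delta-1}-1)$. The local limit theorem of \citet{JPSS} requires $\lambda$ to be below the uniqueness threshold, which is asymptotic to $e/\Delta$.

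\item[Ising models and spin glasses.] Let the spins $2X_v-1$ have density proportional to $\exp(\frac12\ip{x}{Jx}+\ip{\theta}{x})$, where $\theta$ has bounded entries and $J$ is symmetric and supported on the edges of $\cG$, with arbitrary signs. If the spectrum of $J$ lies in an interval of length $1-\delta$, then \eqref{P} holds with $\tau=1/\delta$ by \citet{EKZ}.

\item[Trees.] The free Ising model on the $b$-ary tree has bounded $\tau$ when $b\tanh^2\beta<1$ \citep{BKMP}. This is exactly the range in which \citet{KS} find normal fluctuations on the usual scale.
\end{description}

Theorem~\ref{main}, Corollary~\ref{iff} and Theorem~\ref{real} are proved in Section~\ref{s3}, Theorems~\ref{sharp} and~\ref{opt} in Section~\ref{s4}, and the applications in Section~\ref{s5}.

\section{Proof of Theorem~\ref{main}}\label{s3}

In this section, $c$ and $C$ are positive constants that depend only on $\Delta$, $M$ and $d$, and may change from line to line. For $t\in\IR^d$ we write
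\[
 \phi(t):=\IE e^{\ii\ip tW},\qquad s=s(t):=\sqrt{\ip t{\Sigma t}},\qquad \psi(t):=\sum_kN_k(1-\cos\ip tk).
\]
All jumps lie in $\cK\cup\{0\}$, where $\cK:=\{k\in\IZ^d:0<|k|\le2M\Delta^3\}$. We let $\ell$ be the least common multiple of the non-zero values of $|\det(k_1,\dots,k_d)|$ with $k_1,\dots,k_d\in\cK$.

\subsection{Preliminaries}

Say that a random variable has \emph{radius $r$ at $v$} if it is $\cF_{B(v,r)}$-measurable. Let $\cS(r,\delta)$ be the set of finite sums $f=\sum_uf_u$ in which $f_u$ is real, has radius $r$ at $u$, and satisfies $|f_u|\le\delta$.

The Markov property is used in two ways. First, if $f$ is $\cF_S$-measurable, then $E_vf$ is $\cF_{S\cup B(v,2)}$-measurable; of course $E_vf=f$ if $S\cap\Lambda_v=\emptyset$. Second, finitely many blocks whose centres are at mutual distance at least $4$ are conditionally independent given the remaining spins, so that the corresponding projections $E_v$ commute.

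A greedy colouring splits $V$ into classes $V_1,\dots,V_\chi$, with $\chi=\Delta^5$, such that distinct vertices in the same class are at distance at least $5$. Put $P_\alpha:=\prod_{v\in V_\alpha}E_v$. Only finitely many factors act on any local function, and $P_\alpha$ extends to an orthogonal projection of $L^2$.

\begin{lemma}\label{basic}
Let $r\ge1$ and $f=\sum_uf_u\in\cS(r,\delta)$.
\begin{enumerate}
\item[(i)] Any product of operators $E_v$ from a single class maps $f$ into $\cS(r+3,\delta)$.
\item[(ii)] $Q_vf$ has radius $2r+1$ at $v$. Both $|Q_vf|$ and $|f(X^v)-f(X)|$ are at most $2b(r+1)\delta$.
\item[(iii)] $\cE(f)\le b(2r+2)\Var f$.
\item[(iv)] $\Var f\le\tau\,b(r+1)^2\sum_u\|f_u\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the factors commute, and those with $\dist(u,v)>r+1$ fix $f_u$. Apply these first. The others bring in only spins within distance $r+3$ of $u$, and do not increase the supremum norm.

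Only the terms with $u\in B(v,r+1)$ involve spins in $\Lambda_v$. This gives (ii). It also gives $\|Q_vf\|^2\le b(r+1)\sum_{u\in B(v,r+1)}\|f_u\|^2$, from which (iv) follows by \eqref{P}.

If $\dist(v,v')>2r+2$, then $E_{v'}$ fixes $Q_vf$, which is therefore orthogonal to $Q_{v'}f$. Hence $\|\sum_vQ_vf\|^2\le b(2r+2)\cE(f)$. Since $\cE(f)=\IE[(f-\IE f)\sum_vQ_vf]$, the Cauchy--Schwarz inequality gives (iii).
\end{proof}

\begin{lemma}\label{cond}
Let $U\in\cS(1,\delta)$ and $1\le\alpha\le\chi$. Then $U=P_\alpha U+\sum_{v\in V_\alpha}Q_vU$. There is a sigma-field $\cH$ such that $P_\alpha U=\IE[U|\cH]$, the variables $Q_vU$, $v\in V_\alpha$, are independent given $\cH$, and $\IE[f(Q_vU)|\cH]=E_vf(Q_vU)$ for bounded measurable $f$.
\end{lemma}

\begin{proof}
Consider the finitely many blocks $\Lambda_v$, $v\in V_\alpha$, that meet a ball $B(u,1)$ carrying a non-zero summand of $U$. Let $\cH$ be generated by the spins outside these blocks. Each ball $B(u,1)$ meets at most one of them, which gives the decomposition. As $Q_vU$ has radius $3$ at $v$, it involves none of the blocks other than $\Lambda_v$. The remaining assertions follow from the conditional independence of the blocks.
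\end{proof}

\subsection{Construction of the coupling}

Define $\Pi:=P_\chi\cdots P_1$ and $A:=\Pi^*\Pi$, and put $g:=\Delta^4$ and $\rho:=g^2\tau/(1+g^2\tau)$. The next lemma and its proof are taken from \citet{AAV}.

\begin{lemma}\label{scan}
On centred functions, the self-adjoint operator $A$ has its spectrum in $[0,\rho]$.
\end{lemma}

\begin{proof}
Let $f$ be bounded, local and centred. List the vertices of a sufficiently large finite set class by class, as $v_1,\dots,v_n$. With $f_0:=f$ and $f_k:=E_{v_k}f_{k-1}$, we then have $f_n=\Pi f$, and $Q_v\Pi f=0$ for every unlisted $v$. Put $d_k:=\|f_{k-1}-f_k\|$, so that $\sum_kd_k^2=\|f\|^2-\|\Pi f\|^2$.

Now $Q_{v_j}f_j=0$. For $k>j$, we have $\|Q_{v_j}f_k\|\le\|Q_{v_j}f_{k-1}\|$ if $\dist(v_j,v_k)\ge4$, by commutation, and $\|Q_{v_j}f_k\|\le\|Q_{v_j}f_{k-1}\|+d_k$ in any case. So $\|Q_{v_j}\Pi f\|$ is at most the sum of $d_k$ over those $k$ with $\dist(v_j,v_k)\le3$. Since $b(3)\le g$, it follows that
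\[
 \|\Pi f\|^2\le\tau\cE(\Pi f)\le g^2\tau\bigl(\|f\|^2-\|\Pi f\|^2\bigr).
\]
Thus $0\le\IE[fAf]\le\rho\|f\|^2$, and such functions $f$ are dense.
\end{proof}

Put
\[
 \eps_j:=1/\cosh\bigl(j/(g\sqrt\tau)\bigr)\le2e^{-j/(g\sqrt\tau)},\qquad j\ge0 .
\]

\begin{lemma}\label{decomp}
There is a constant $C_1\ge9$, depending only on $\Delta$, such that the following holds. Let $U\in\cS(4,\delta)$ be centred. Then there are real random variables $G_{v,j}$, $v\in V$, $j\ge0$, finitely many of them non-zero for each $j$, such that
\begin{enumerate}
\item[(i)] $E_vG_{v,j}=0$, $G_{v,j}$ has radius $C_1(j+1)$ at $v$, and $|G_{v,j}|\le C_1^{j+1}\delta$;
\item[(ii)] $\sum_v\|G_{v,j}\|^2\le C_1\tau^2\eps_j^2\|U\|^2$;
\item[(iii)] $\|U-\sum_{j<m}\sum_vG_{v,j}\|\le\eps_m\|U\|$ for every $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_j$ be the $j$th Chebyshev polynomial, and put $p_j(x):=T_j(2x/\rho-1)/T_j(2/\rho-1)$. Then $p_0=1$ and $p_j(1)=1$. Since $2/\rho-1=1+2/(g^2\tau)\ge\cosh(1/(g\sqrt\tau))$ and $T_j(\cosh x)=\cosh jx$, we have $|p_j|\le\eps_j$ on $[0,\rho]$. The zeros of $p_j$ are positive, so the absolute values of its coefficients sum to $|p_j(-1)|\le T_j(5)\le10^j$.

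The polynomial $r_j(x):=\{p_j(x)-p_{j+1}(x)\}/(1-x)$ has degree $j$. Its coefficients are partial sums of those of $p_j-p_{j+1}$, and $|r_j|\le2\eps_j/(1-\rho)$ on $[0,\rho]$. By Lemmas~\ref{basic}(i) and~\ref{scan}, $h_j:=r_j(A)U$ therefore satisfies
\[
 h_j\in\cS\bigl(4+6\chi j,\ 2(j+1)10^{j+1}\delta\bigr),\qquad \|h_j\|\le4g^2\tau\eps_j\|U\| .
\]
Moreover, $U-\sum_{j<m}(I-A)h_j=p_m(A)U$, which has norm at most $\eps_m\|U\|$.

We obtain $Ah_j$ from $h_j$ by applying finitely many of the $E_v$, first in increasing and then in decreasing order of classes. Each step subtracts a term $Q_vf$, where $f$ is the current function. Let $G_{v,j}$ be the sum of the two terms belonging to $v$. Then $\sum_vG_{v,j}=(I-A)h_j$, which gives (iii). Each step reduces the squared norm by $\|Q_vf\|^2$, so $\sum_v\|G_{v,j}\|^2\le2\|h_j\|^2$, which gives (ii). Every intermediate function belongs to $\cS(4+6\chi(j+1),2(j+1)10^{j+1}\delta)$, so (i) follows from Lemma~\ref{basic}(ii).
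\end{proof}

We use the Stein identity in the following form.

\begin{lemma}\label{stein}
Let $Z=\sum_vG_v$ be a finite sum of bounded real random variables with $E_vG_v=0$. Let $Y$ be real, bounded and local, let $a\in\IR^d$, and put
\[
 F:=e^{\ii\ip aW+\ii Y},\qquad D_v:=Y(X^v)-Y(X),\qquad\Gamma:=\sum_vG_vQ_vY .
\]
Then
\[
 \bigl|\IE[ZF]-\ii\,\IE[ZY]\,\IE F\bigr|\le\sqrt{\Var\Gamma}+\sum_v\IE\Bigl[|G_v|\Bigl(|1-e^{\ii\ip a{J_v}}|+\tfrac12D_v^2\Bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
Since $\IE[G_vF(X^v)]=\IE[G_vE_vF]=0$, we have
\[
 \IE[ZF]=\sum_v\IE\bigl[G_vF\bigl(1-e^{\ii\ip a{J_v}}e^{\ii D_v}\bigr)\bigr].
\]
Use $|1-e^{\ii x}e^{\ii y}+\ii y|\le|1-e^{\ii x}|+y^2/2$ and $\IE[D_v|X]=-Q_vY$ to replace the right-hand side by $\ii\,\IE[\Gamma F]$. The error is at most the sum in the statement. Finally, $\IE\Gamma=\IE[ZY]$ and $|F|=1$.
\end{proof}

The next proposition shows both that $W$ is approximately normal and that its fluctuations are nearly independent of its residue modulo $\ell$.

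\begin{proposition}\label{major}
If $\sqrt\tau\le\log\s$, then, for all $a\in(2\pi/\ell)\IZ^d$ and $t\in\IR^d$,
\[
 \bigl|\phi(a+t)e^{-\ii\ip t\mu}-\phi(a)e^{-s^2/2}\bigr|\le C\s^{-c/\sqrt\tau}se^{-cs^2}+C\s^{-1/2}s\{s+s^2+\psi(a)\}.
\]
For $a=0$, this remains true if the $w_v$ take values in $\IR^d$.
\end{proposition}

\begin{proof}
Let $t\ne0$ and $U:=\ip t{W-\mu}$. Then $\|U\|=s$ and, since $|t|\le s/\s$, we have $U\in\cS(1,\delta)$ with $\delta:=2Ms/\s$. Fix $m\ge1$. We write $H$ for any quantity bounded by $C^m\tau^C$, where $C$ does not depend on $m$.

Apply Lemma~\ref{decomp}, and put $Z_0:=\sum_{j<m}\sum_vG_{v,j}$. Let $Z=\beta Z_0$ be the orthogonal projection of $U$ on the span of $Z_0$, and put $R:=U-Z$ and $z:=\|Z\|$. Then
\[
 \IE[ZR]=0,\qquad\|R\|\le\eps_ms,\qquad z^2=s^2-\|R\|^2,\qquad|\beta|\le\frac1{1-\eps_m}\le C\tau .
\]
So $Z=\sum_vG_v$, where $G_v:=\beta\sum_{j<m}G_{v,j}$ has radius $C_1m$ at $v$, and
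\[
 E_vG_v=0,\qquad|G_v|\le H\delta,\qquad\sum_v\|G_v\|^2\le Hs^2 .
\]

For $0\le\theta\le1$, put $Y_\theta:=R+\theta Z=U-(1-\theta)Z$ and $f(\theta):=\IE e^{\ii\ip aW+\ii Y_\theta}$. We have $Y_\theta\in\cS(C_1m,H\delta)$, $\|Y_\theta\|\le s$ and $\IE[ZY_\theta]=\theta z^2$. By Lemma~\ref{basic}(ii) and (iii), $Q_vY_\theta$ has radius $2C_1m+1$ at $v$, $|Q_vY_\theta|\le H\delta$ and $\cE(Y_\theta)\le Hs^2$.

Now apply Lemma~\ref{stein} with $Y=Y_\theta$. Lemma~\ref{basic}(iv) gives $\Var\Gamma\le H\delta^2s^2$. Also $\frac12\sum_v\IE D_v^2=\cE(Y_\theta)$, and $|1-e^{\ii x}|\le C(1-\cos x)$ for $x\in(2\pi/\ell)\IZ$. Therefore
\[
 |f'(\theta)+\theta z^2f(\theta)|\le H\delta\{s+s^2+\psi(a)\}.
\]
Multiplying by $e^{\theta^2z^2/2}$ and integrating, we get the same bound for $|f(1)-e^{-z^2/2}f(0)|$. Next,
\[
 f(1)=\phi(a+t)e^{-\ii\ip t\mu},\qquad|f(0)-\phi(a)|\le\eps_ms,\qquad0\le e^{-z^2/2}-e^{-s^2/2}\le\eps_m^2s^2e^{-z^2/2}.
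\]
Hence the left-hand side in the proposition is at most
\[
 (\eps_ms+\eps_m^2s^2)e^{-(1-\eps_m^2)s^2/2}+C^m\tau^C\s^{-1}s\{s+s^2+\psi(a)\}.
\]
Take $m:=\lceil c_0\log\s\rceil$, with $c_0>0$ so small that $C^{c_0\log\s}\le\s^{1/4}$. Because $\sqrt\tau\le\log\s$, the factor $C^m\tau^C$ is then at most a constant times $\s^{1/2}$. For the same reason, $\eps_m\le1/\cosh(c_0/g)<1$. Finally, $\eps_m\le2\s^{-c_0/(g\sqrt\tau)}$. When $a=0$, integer values have not been used.
\end{proof}

\subsection{Smoothness}

To control $\phi$ at higher frequencies we condition, as in \citet{DT}. We need to know that, with high probability, many blocks are still free to move. This follows from \eqref{P} by a variant of the argument of \citet{GM}.

\begin{lemma}\label{tail}
Let $N=\sum_vn_v$ be a finite sum, where $0\le n_v\le1$ and $n_v$ has radius $3$ at $v$. With $\lambda:=\IE N$, we have $\IP(N\le\lambda/2)\le Ce^{-c\sqrt{\lambda/\tau}}$.
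\end{lemma}

\begin{proof}
We may assume that $\lambda\ge1$. Put $\beta:=\Delta^5\ge b(4)$, $y:=4\beta\sqrt{\tau\lambda}$ and $p(x):=\IP(N\le x)$. Since $N(X)-N(X^v)\le\sum_{u\in B(v,4)}n_u(X)\le\beta$, we have
\[
 \sum_v\{N(X)-N(X^v)\}_+^2\le\beta^2N(X).
\]
By exchangeability, $\cE(f)=\sum_v\IE\{f(X^v)-f(X)\}_+^2$ for any real $f$. Taking $f=-N$ gives $\Var N\le\tau\beta^2\lambda$, and so $p(\lambda-y)\le1/16$.

For $x\le\lambda-3y$, take $f:=\min\{1,(x+y-N)_+/y\}$. If $f(X^v)>f(X)$, then $N(X^v)<x+y$, and hence $N(X)\le x+2y\le\lambda$. It follows that $\cE(f)\le\beta^2\lambda y^{-2}p(x+2y)=p(x+2y)/(16\tau)$. On the other hand, $\Var f\ge\IE f^2\,\{1-\IP(f>0)\}\ge p(x)/2$. So \eqref{P} gives $p(x)\le p(x+2y)/8$. By induction, $p(\lambda-(2j+1)y)\le8^{-j}$ for all $j\ge0$, which implies the lemma.
\end{proof}

\begin{lemma}\label{decay}
For all $t\in\IR^d$, $|\phi(t)|\le Ce^{-c\sqrt{\psi(t)/\tau}}$.
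\end{lemma}

\begin{proof}
Put $U:=\ip tW$ and $n_v:=1-|E_ve^{\ii Q_vU}|^2$. Then $n_v\in[0,1]$ has radius $3$ at $v$, and $\IE n_v=\IE(1-\cos\ip t{J_v})$. Choose a class for which $N:=\sum_{v\in V_\alpha}n_v$ has mean $\lambda\ge\psi(t)/\chi$. By Lemma~\ref{cond},
\[
 |\phi(t)|\le\IE\prod_{v\in V_\alpha}(1-n_v)^{1/2}\le\IE e^{-N/2}\le e^{-\lambda/4}+\IP(N\le\lambda/2).
\]
Now use Lemma~\ref{tail}.
\end{proof}

It remains to find where $\psi$ can be small.

\begin{lemma}\label{cells}
Suppose that $\s>0$. There are a lattice $\cL$ with $2\pi\IZ^d\subset\cL\subset(2\pi/\ell)\IZ^d$, and a parallelepiped $\Omega$ whose translates by $\cL$ tile $\IR^d$, such that
\begin{enumerate}
\item[(i)] $\psi(a+t)\ge c\{\psi(a)+s(t)^2/\tau\}$ for $a\in\cL$ and $t\in\Omega$;
\item[(ii)] $\psi(a)\ge c\s^2/\tau$ for $a\in(2\pi/\ell)\IZ^d\setminus\cL$;
\item[(iii)] $s(t)\ge c\s$ for $t\notin\Omega$.
\end{enumerate}
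\end{lemma}

\begin{proof}
Choose $k_1,\dots,k_d\in\cK$ successively, letting $k_j$ maximize $N_k$ among those $k\in\cK$ outside the span of $k_1,\dots,k_{j-1}$. Every $k\in\cK$ is a linear combination, with bounded coefficients, of those $k_j$ for which $N_{k_j}\ge N_k$. Applying \eqref{P} to $\ip tW$, we obtain
\begin{equation}\label{basis}
 \max\{\psi(t),\,s(t)^2/\tau\}\le\frac12\sum_kN_k\ip tk^2\le C\sum_{j=1}^dN_{k_j}\ip t{k_j}^2 .
\end{equation}
Taking for $t$ a unit vector orthogonal to $k_1,\dots,k_{d-1}$ shows that $\min_jN_{k_j}=N_{k_d}\ge c\s^2/\tau$. Define
\[
 \cL:=\{a:\ip a{k_j}\in2\pi\IZ\text{ for all }j\},\qquad\Omega:=\{t:|\ip t{k_j}|\le\pi\text{ for all }j\}.
\]
The inclusion $\cL\subset(2\pi/\ell)\IZ^d$ follows from Cramer's rule.

If $a\in\cL$ and $t\in\Omega$, then $\psi(a+t)\ge2\pi^{-2}\sum_jN_{k_j}\ip t{k_j}^2$. By \eqref{basis}, both $\psi(t)$ and $s(t)^2/\tau$ are at most $C\psi(a+t)$. Since $\sqrt\psi$ is even and subadditive, $\psi(a)\le2\psi(a+t)+2\psi(t)$, and (i) follows. For $a$ as in (ii), we have $1-\cos\ip a{k_j}\ge c$ for some $j$, so that $\psi(a)\ge cN_{k_d}$. For (iii), note that $|t|\ge c$ outside $\Omega$.
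\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}

Let $\cA_\ell:=(2\pi/\ell)\{0,\dots,\ell-1\}^d$ and $\cA:=\cA_\ell\cap\cL$. Then
\begin{equation}\label{char}
 \ell^d\,\IP(W\equiv k\bmod\ell)=\sum_{a\in\cA_\ell}e^{-\ii\ip ak}\phi(a).
\end{equation}
If $W$ is $N$-aperiodic and $a\in\cA_\ell\setminus\{0\}$, then $\ip ak\notin2\pi\IZ$ for some $k$ with $N_k\ge N$, so that $\psi(a)\ge cN$. Thus \eqref{aper} follows from Lemma~\ref{decay}, without any restriction on $\tau$.

The sets $a+\Omega$, $a\in\cA$, tile the torus $\IR^d/2\pi\IZ^d$. Fourier inversion therefore gives
\begin{align*}
 \IP(W=k)&=(2\pi)^{-d}\sum_{a\in\cA}e^{-\ii\ip ak}\int_\Omega e^{-\ii\ip t{k-\mu}}\,\phi(a+t)e^{-\ii\ip t\mu}\,dt,\\
 \nu(k)&=(2\pi)^{-d}\sum_{a\in\cA_\ell}e^{-\ii\ip ak}\int_{\IR^d}e^{-\ii\ip t{k-\mu}}\,\phi(a)e^{-s^2/2}\,dt .
\end{align*}
The image of the measure $\sqrt{\det\Sigma}\,dt$ under $t\mapsto s(t)$ is a constant multiple of $s^{d-1}ds$. By Lemma~\ref{decay} and Lemma~\ref{cells}(ii) and (iii), we may discard the terms with $a\notin\cA$ and the range $t\notin\Omega$. For any $\tau$ and any $\s\ge1$, this gives
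\begin{equation}\label{inv}
 \sqrt{\det\Sigma}\ \sup_k|\IP(W=k)-\nu(k)|\le C\max_{a\in\cA}I(a)+Ce^{-c\s/\tau},
\end{equation}
where
\[
 I(a):=\sqrt{\det\Sigma}\int_\Omega\bigl|\phi(a+t)e^{-\ii\ip t\mu}-\phi(a)e^{-s^2/2}\bigr|\,dt .
\]
By Lemmas~\ref{decay} and~\ref{cells}(i), the integrand is at most
\begin{equation}\label{env}
 C\exp\bigl\{-c\sqrt{\psi(a)/\tau}-cs/\tau\bigr\}.
\end{equation}

Now let $\sqrt\tau\le\log\s$, and put $S:=\s^{1/(4d+12)}$. If $\psi(a)>S^2$, then \eqref{env} gives $I(a)\le C\tau^de^{-cS/\tau}\le C/\s$. If $\psi(a)\le S^2$, the same bound holds for the contribution from $s>S$. By Proposition~\ref{major}, the contribution from $s\le S$ is at most
\[
 C\s^{-c/\sqrt\tau}+C\s^{-1/2}S^{d+3}=C\s^{-c/\sqrt\tau}+C\s^{-1/4}.
\]
Since $\tau\ge1$, this proves \eqref{loc}.

For \eqref{tv}, let $\eta$ be the right-hand side of \eqref{loc}, and let $L\ge1$. As $\s\ge1$, the ellipsoid $\{k:|\Sigma^{-1/2}(k-\mu)|\le L\}$ contains at most $CL^d\sqrt{\det\Sigma}$ integer points. Its complement has mass at most $C/L^2$ under the law of $W$, by Chebyshev's inequality, and also under $\nu$, by comparison with an integral. So the sum in \eqref{tv} is at most $C(\eta L^d+L^{-2})$. Take $L:=\max\{1,\eta^{-1/(d+2)}\}$, and decrease $c$. \qed

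\begin{proof}[Proof of Corollary~\ref{iff}]
Here $\s^{-c/\sqrt\tau}\to0$. The central limit theorem follows from Proposition~\ref{major} with $a=0$, and the sufficiency of asymptotic uniformity follows from \eqref{loc}. For necessity, choose in each residue class a point $k$ within distance $\ell\sqrt d$ of $\mu$. Then $\sqrt{\det\Sigma}\,\varphi_\Sigma(k-\mu)\to(2\pi)^{-d/2}$, so \eqref{loc} and the local limit theorem force $\ell^d\,\IP(W\equiv k\bmod\ell)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Insert Proposition~\ref{major}, with $a=0$, into Esseen's smoothing inequality with cut-off $s\le\s^{1/8}$. This gives $\dk(W)\le C\s^{-c/\sqrt\tau}+C\s^{-1/8}$.
\end{proof}

\section{Proofs of Theorems~\ref{sharp} and~\ref{opt}}\label{s4}

\subsection{The lower bound}

In this subsection, all constants are absolute. Put $n:=2^h$ and $L:=\sqrt{\tau/13}$. By taking $\tau_0$ large, we may assume that $48\le L\le h$ and that $h$ is large. Let
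\[
 \varrho:=1-1/L,\qquad\theta:=\varrho/\sqrt2,\qquad\gamma:=1/(4\sqrt h).
\]
Take independent random variables $\eta$, $\xi_v$ and $\zeta_v$, where $\eta$ has density proportional to $(2+\cos x)e^{-x^2/2}$, the $\xi_v$ are standard normal, and the $\zeta_v$ are uniform on $[-1,1]$. Let $o$ be the root of the tree and $v^-$ the parent of $v$, and define
\[
 Y_o:=\sqrt L\,\eta,\qquad Y_v:=\theta Y_{v^-}+\xi_v,\qquad X_v:=(Y_v,\zeta_v),\qquad W:=\sum_{v\text{ a leaf}}\mathrm I[\zeta_v<\gamma Y_v].
\]
Then $X$ is a Markov random field, and $\IE W=n/2$ by symmetry. The idea is that the non-normal root can still be detected at the leaves.

\smallskip
\noindent\textbf{The relaxation time.}
Suppose first that $\eta$ is replaced by a standard normal variable, so that $Y$ is Gaussian. It then suffices to check \eqref{P} for linear functions of $Y$; see also \citet{Ami}. Indeed, let $\pi_v$ be the projection on $Y_v-E_vY_v$ in the linear span of the $Y_u$. On the $k$th Wiener chaos, $E_v$ acts as $(I-\pi_v)^{\otimes k}$, and $I-(I-\pi_v)^{\otimes k}\ge\pi_v\otimes I^{\otimes(k-1)}$. So a lower bound for $\sum_v\pi_v$ carries over to every chaos.

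Let $f=\sum_vx_vY_v$. The diagonal entries of the precision matrix of $Y$ are at most $1+2\theta^2\le2$, so $\cE(f)\ge|x|^2/2$. The operator $B$ given by $(By)_v=y_{v^-}$ and $(By)_o=0$ has norm $\sqrt2$, so $(I-\theta B)^{-1}$ has norm at most $L$. Separating the contribution of the root,
\[
 \Var f\le L^2|x|^2+L\Bigl(\sum_vx_v\theta^{\dist(o,v)}\Bigr)^2\le L^2|x|^2+L|x|^2\sum_{j\ge0}\varrho^{2j}\le2L^2|x|^2 .
\]
Thus the Gaussian field satisfies \eqref{P} with constant $4L^2$.

The true law of $Y$ has a density with respect to the Gaussian one, whose largest and smallest values have ratio $3$. Both $\Var f$ and $\|Q_vf\|^2$ are minimal mean square errors, so \eqref{P} holds for $Y$ with constant $12L^2$. Finally, $\Var f\le\IE\Var(f|\zeta)+\IE\Var(f|Y)$ by independence. With the Efron--Stein inequality for $\zeta$, this gives \eqref{P} for $X$ with constant $12L^2+1\le\tau$. As the tree is finite, the inequality extends to all of $L^2$.

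\smallskip
\noindent\textbf{The characteristic function.}
Below, $v$ ranges over the leaves. Put
\[
 \widehat W:=\frac{2W-n}{\sqrt n},\qquad S:=\frac1{\sqrt n}\sum_vY_v,\qquad T:=\frac1n\sum_vY_v^2 .
\]
Summing the recursion level by level shows that $S=\varrho^h\sqrt L\,\eta+S'$, where $S'$ is centred normal, independent of $\eta$, and has variance $\sum_{j<h}\varrho^{2j}\le L$.

In the Gaussian model $\Var Y_v\le3$, and the true law has density at most $3/2$ with respect to that model. Hence $\IE Y_v^2\le9/2$ and $\IE Y_v^4\le C$, and the event that $|\gamma Y_v|\le1$ for all leaves has probability at least $1-3ne^{-8h/3}\ge1-3n^{-2}$. On this event, and given $Y$, the variable $2W-n$ is a sum of independent signs with means $\gamma Y_v$. Since $\gamma^2\IE S^2\le C$, the conditional variance formula gives $1/2\le\Var\widehat W\le C$. So $\s^2$ is of strict order $n$.

On the same event, a Taylor expansion gives, for $u\in\{1,2\}$,
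\[
 \IE\bigl[e^{\ii u\widehat W}\,\big|\,Y\bigr]=\exp\bigl\{\ii u\gamma S-\tfrac12u^2(1-\gamma^2T)\bigr\}+O(n^{-1/2}).
\]
The proof of Lemma~\ref{basic}(iv) shows that $\Var(\gamma^2T)\le C\gamma^4\tau/n\le C/n$, so $T$ can be replaced by its mean. Also
\[
 \IE e^{\ii x\eta}=e^{-x^2/2}K(x),\qquad K(x):=1+\omega(\cosh x-1),\qquad\omega:=1/(1+2\sqrt e).
\]
With $\lambda:=\gamma\varrho^h\sqrt L\le1/4$, it follows that, for some $\upsilon\in[0,2]$,
\[
 \hat\phi(u):=\IE e^{\ii u\widehat W}=e^{-\upsilon u^2/2}K(\lambda u)+O(n^{-1/2}),\qquad u\in\{1,2\}.
\]
Writing $y:=\cosh\lambda-1\le1/30$, we have
\[
 K(2\lambda)-K(\lambda)^4=y^2(2\omega-6\omega^2-4\omega^3y-\omega^4y^2)\ge y^2/8\ge\lambda^4/32 .
\]
Moreover, $\varrho^h\ge4^{-h/L}$ and $\sqrt{L/h}\ge2^{-h/L}$, so $\lambda\ge\frac14n^{-3/L}$. Since $L\ge48$ and $n$ is large,
\[
 |\hat\phi(2)-\hat\phi(1)^4|\ge cn^{-12/L}-Cn^{-1/2}\ge\tfrac12cn^{-12/L}.
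\]

For a centred normal law, the left-hand side vanishes. Let $F$ be the distribution function of $\widehat W$, and $F_0$ that of the centred normal law with the same variance. The two characteristic functions differ at $u$ by at most $|u|\int|F-F_0|$. By Chebyshev's inequality, $|F(x)-F_0(x)|\le\min\{\dk(W),C/x^2\}$, so the integral is at most $C\sqrt{\dk(W)}$. We conclude that $\dk(W)\ge cn^{-24/L}$, which proves Theorem~\ref{sharp}. \qed

\subsection{The classical rate}

Take $\kappa:=1/(2gC_1)$, with $C_1$ as in Lemma~\ref{decomp}. In this subsection, constants may also depend on $K$ and $\tau$. The growth condition ensures that
\begin{equation}\label{summ}
 \sum_{j\ge0}b\bigl(C_1(j+1)+1\bigr)\eps_j\le C ,
\end{equation}
and so we can use the whole of the series in Lemma~\ref{decomp}.

\begin{lemma}\label{crude}
If $U\in\cS(4,\delta)$ is centred and $\|U\|=z$, then $|\IE e^{\ii U}-e^{-z^2/2}|\le C\delta(z+z^2)$.
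\end{lemma}

\begin{proof}
Put $f(\theta):=\IE e^{\ii\theta U}$ for $0\le\theta\le1$, and $Z_j:=\sum_vG_{v,j}$, so that $U=\sum_jZ_j$ in $L^2$. Apply Lemma~\ref{stein} with $a=0$, $Y=\theta U$ and $G_v=G_{v,j}$. By Lemma~\ref{basic}, $|D_v|$ and $|Q_vY|$ are at most $C\delta$, and $\sum_v\IE D_v^2\le Cz^2$. Lemmas~\ref{basic}(iv) and~\ref{decomp}(ii) and the Cauchy--Schwarz inequality then give
\[
 \sqrt{\Var\Gamma}\le Cb\bigl(C_1(j+1)+1\bigr)\eps_j\delta z,\qquad\sum_v\IE\bigl[|G_{v,j}|D_v^2\bigr]\le C\eps_j\delta z^2 .
\]
Summing over $j$ and using \eqref{summ}, we get $|f'(\theta)+\theta z^2f(\theta)|\le C\delta(z+z^2)$. Now integrate as before.
\end{proof}

This bound does not decay in $z$, and using it directly would cost a logarithmic factor. We avoid the loss by first splitting off a conditionally independent part.

\begin{proof}[Proof of Theorem~\ref{opt}]
Let $t\ne0$, $U:=\ip t{W-\mu}$ and $\delta:=2Ms/\s$. By Lemma~\ref{basic}(ii), $|Q_vU|\le\delta':=2\Delta^3\delta$. Choose $c_1>0$ such that $\delta'\le1/4$ whenever $s\le c_1\s$, and consider such $t$.

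By \eqref{P}, there is a class for which $\cV:=\sum_{v\in V_\alpha}E_v[(Q_vU)^2]$ has mean $\lambda\ge s^2/(\chi\tau)$. Put $U_1:=P_\alpha U\in\cS(4,\delta)$. By Lemma~\ref{cond}, $\|U_1\|^2=s^2-\lambda$. Given $\cH$, the difference $U-U_1$ is a sum of independent centred variables, each bounded by $\delta'\le1/4$, with total variance $\cV$. The standard estimate for the characteristic function of such a sum \citep[Chapter~V, Lemma~1]{Pet} gives
\[
 \bigl|\IE[e^{\ii U}|\cH]-e^{\ii U_1-\cV/2}\bigr|\le16\delta'\cV e^{-\cV/3}\le C\delta e^{-\cV/4}.
\]
Lemma~\ref{basic}(iv) gives $\Var\cV\le C\delta^2\lambda\le C\delta^2s^2$. Lemma~\ref{tail}, applied to $\cV/\delta'^2$, gives $\IP(\cV\le\lambda/2)\le Ce^{-c\s}$. When $\cV>\lambda/2$, we have $|e^{-\cV/2}-e^{-\lambda/2}|\le|\cV-\lambda|e^{-\lambda/4}$. Therefore
\[
 \bigl|\IE e^{\ii U}-e^{-\lambda/2}\,\IE e^{\ii U_1}\bigr|\le C\delta(1+s)e^{-cs^2}+Ce^{-c\s}.
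\]
Applying Lemma~\ref{crude} to $U_1$, we obtain
\[
 \bigl|\phi(t)e^{-\ii\ip t\mu}-e^{-s^2/2}\bigr|\le C\s^{-1}e^{-cs^2}+Ce^{-c\s},\qquad s\le c_1\s .
\]
Together with \eqref{env} for $s>c_1\s$, this shows that $I(0)\le C/\s$. For $a\in\cA\setminus\{0\}$, aperiodicity gives $\psi(a)\ge c(\log\s)^3$, so $I(a)\le C/\s$ by \eqref{env}. The theorem now follows from \eqref{inv} and \eqref{aper}.
\end{proof}

\section{Proofs of applications}\label{s5}

\subsection{Proper colourings}

To prove Theorem~\ref{col}, take $W:=(W_1,\dots,W_{q-1})$, a local statistic with $d=q-1$ and $M=1$. At least two colours are available whenever a vertex is resampled, so its colour changes with probability at least $1/2$. By symmetry, each of the $q(q-1)$ possible changes is equally likely. A change from colour $q$ to colour $j$ produces the jump $e_j$, the $j$th unit vector. Hence $N_{e_j}\ge n/(2q^2)$ for each $j$, and $W$ is $n/(2q^2)$-aperiodic.

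It also follows that $n/(4q^2)\le\cE(W_1)\le n$. By Lemma~\ref{basic}(iii) and \eqref{P}, $w$ is of strict order $n$. By symmetry again, $\IE W_j=n/q$ and $\Sigma=w(I-q^{-1}\mathbf 1\mathbf 1^{\mathsf T})$. Thus
\[
 \s^2=w/q,\qquad\det\Sigma=w^{q-1}/q,\qquad\Sigma^{-1}=w^{-1}(I+\mathbf 1\mathbf 1^{\mathsf T}).
\]
For large $n$ we have $\sqrt\tau\le\log\s$, and the theorem follows from \eqref{loc} and \eqref{aper}. \qed

\subsection{Hard-core and Ising models}

In Theorem~\ref{binary}, the jumps take values in $\{-1,0,1\}$. Exchangeability and \eqref{P} give $N_1=\cE(W)\ge\s^2/\tau$. So the right-hand side of \eqref{aper} is at most $Ce^{-c\s/\tau}\le C/\s$, and the theorem follows from \eqref{loc}. \qed

\smallskip
In the examples that follow Theorem~\ref{binary}, $\cE(W)$ is of strict order $|V|$. For the Ising models, this is because all single site conditional probabilities are bounded away from zero. For the hard-core model, it is because the neighbours of a given vertex are all vacant with probability at least $(1+\lambda)^{-\Delta}$. Lemma~\ref{basic}(iii) and \eqref{P} then show that $\s^2$ is of strict order $|V|$.

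\begin{thebibliography}{99}
\small

\bibitem[Aharonov et~al.(2009)]{AALV}
D.~Aharonov, I.~Arad, Z.~Landau and U.~Vazirani (2009). The detectability lemma and quantum gap amplification. \emph{Proc. 41st ACM STOC}, 417--426.

\bibitem[Amit(1996)]{Ami}
Y.~Amit (1996). Convergence properties of the Gibbs sampler for perturbations of Gaussians. \emph{Ann. Statist.} \textbf{24}, 122--140.

\bibitem[Anshu et~al.(2016)]{AAV}
A.~Anshu, I.~Arad and T.~Vidick (2016). Simple proof of the detectability lemma and spectral gap amplification. \emph{Phys. Rev. B} \textbf{93}, 205142.

\bibitem[Barbour, R\"ollin and Ross(2019)]{BRR}
A.~D. Barbour, A.~R\"ollin and N.~Ross (2019). Error bounds in local limit theorems using Stein's method. \emph{Bernoulli} \textbf{25}, 1076--1104.

\bibitem[Berger et~al.(2005)]{BKMP}
N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres (2005). Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} \textbf{131}, 311--340.

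\bibitem[Bolthausen(1982)]{Bol}
E.~Bolthausen (1982). On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.} \textbf{10}, 1047--1050.

\bibitem[Chatterjee(2009)]{Cha}
S.~Chatterjee (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} \textbf{143}, 1--40.

\bibitem[Chen and R\"ollin(2010)]{CR}
L.~H.~Y. Chen and A.~R\"ollin (2010). Stein couplings for normal approximation. arXiv:1003.6039.

\bibitem[Chen et~al.(2025)]{CCCYZ}
X.~Chen, Z.~Chen, Z.~Chen, Y.~Yin and X.~Zhang (2025). Rapid mixing on random regular graphs beyond uniqueness. arXiv:2504.03406.

\bibitem[Chen, Liu and Vigoda(2021)]{CLV}
Z.~Chen, K.~Liu and E.~Vigoda (2021). Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. \emph{Proc. 53rd ACM STOC}, 1537--1550.

\bibitem[Dobrushin and Tirozzi(1977)]{DT}
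R.~L. Dobrushin and B.~Tirozzi (1977). The central limit theorem and the problem of equivalence of ensembles. \emph{Comm. Math. Phys.} \textbf{54}, 173--192.

\bibitem[Eldan et~al.(2022)]{EKZ}
R.~Eldan, F.~Koehler and O.~Zeitouni (2022). A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} \textbf{182}, 1035--1051.

\bibitem[Fang et~al.(2025)]{FXZ}
X.~Fang, Y.~Xie and Y.-K. Zhao (2025). Central limit theorem for high temperature spin models via martingale embedding. Preprint.

\bibitem[Garoni and Perez(2026)]{GP}
T.~M. Garoni and A.~Perez (2026). Berry--Esseen bounds for high-temperature Ising models. arXiv:2610.25746.

\bibitem[Gosset and Huang(2016)]{GH}
D.~Gosset and Y.~Huang (2016). Correlation length versus gap in frustration-free systems. \emph{Phys. Rev. Lett.} \textbf{116}, 097202.

\bibitem[Gromov and Milman(1983)]{GM}
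M.~Gromov and V.~D. Milman (1983). A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} \textbf{105}, 843--854.

\bibitem[Jain et~al.(2022)]{JPSS}
V.~Jain, W.~Perkins, A.~Sah and M.~Sawhney (2022). Approximate counting and sampling via local central limit theorems. \emph{Proc. 54th ACM STOC}; arXiv:2108.01161.

\bibitem[Kesten and Stigum(1966)]{KS}
H.~Kesten and B.~P. Stigum (1966). Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} \textbf{37}, 1463--1481.

\bibitem[Kuchukova et~al.(2026)]{KPP}
A.~Kuchukova, W.~Perkins and X.~Povill (2026). Sampling colorings with fixed color class sizes. arXiv:2603.08259.

\bibitem[Lebowitz et~al.(2016)]{LPRS}
J.~L. Lebowitz, B.~Pittel, D.~Ruelle and E.~R. Speer (2016). Central limit theorems, Lee--Yang zeros, and graph-counting polynomials. \emph{J. Combin. Theory Ser. A} \textbf{141}, 147--183.

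\bibitem[McDonald(1979)]{McD}
D.~R. McDonald (1979). On local limit theorem for integer valued random variables. \emph{Theory Probab. Appl.} \textbf{24}, 613--619.

\bibitem[Michelen and Sahasrabudhe(2019)]{MS}
M.~Michelen and J.~Sahasrabudhe (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

\bibitem[Naddaf and Spencer(1997)]{NS}
A.~Naddaf and T.~Spencer (1997). On homogenization and scaling limit of some gradient perturbations of a massless free field. \emph{Comm. Math. Phys.} \textbf{183}, 55--84.

\bibitem[Newman(1980)]{New}
C.~M. Newman (1980). Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} \textbf{74}, 119--128.

\bibitem[Petrov(1975)]{Pet}
V.~V. Petrov (1975). \emph{Sums of Independent Random Variables}. Springer.

\bibitem[Prokhorov(1954)]{Pro}
Yu.~V. Prokhorov (1954). On a local limit theorem for lattice distributions. \emph{Dokl. Akad. Nauk SSSR} \textbf{98}, 535--538.

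\bibitem[Shao and Shi(2026)]{SS}
S.~Shao and K.~Shi (2026). Coupling independence implies zero-freeness. arXiv:2610.12456.

\bibitem[Tikhomirov(1980)]{Tik}
A.~N. Tikhomirov (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} \textbf{25}, 790--809.

\bibitem[Yang(2026)]{Yang}
X.~Yang (2026). Glauber dynamics for sampling colorings: rapid mixing above $(1+1/\mathrm e)\Delta$ via hidden hard-core models. arXiv:2611.04699.

\end{thebibliography}

\end{document}
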